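\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BMS}{\mathrm{BMS}_3}
\newcommand{\Vect}{\mathrm{Vect}(S^1)}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title{Positive energy representations of the BMS group in three dimensions and the flat limit}
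\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The centrally extended BMS group in three dimensions is a contraction of two copies of the Virasoro group. We determine which of its continuous unitary representations with $c_2>0$ are flat limits of unitary highest-weight representations. When $(h+\bar h)/\ell\to M$ and $h-\bar h=s$, they are exactly those in which the energy is at least $M$ and the rotation by $2\pi$ acts as $e^{2\pi is}$. They are also exactly the limits of a representation induced from one Virasoro coadjoint orbit, which we define without choosing a measure. In particular, an irreducible representation is a flat limit if and only if its energy is bounded from below.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}

The asymptotic symmetries of three-dimensional gravity form two copies of the Virasoro group on an anti-de Sitter background \cite{BH}, and the centrally extended $\BMS$ group on a flat one \cite{ABS,BC}. The second group arises from the first when the anti-de Sitter radius $\ell$ tends to infinity \cite{BGG}. A quantum version of this limit requires us to know what happens to unitary representations.

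Barnich and Oblak \cite{BO} showed that the induced representations of $\BMS$ are governed by Virasoro coadjoint orbits. They left three questions about them open. The first is whether the orbits carry a measure that makes the construction unitary. The second is whether induction accounts for all irreducible unitary representations. The third is which representations are flat limits of highest-weight representations.

For the first question, it was later pointed out that quasi-invariance suffices \cite{Oblak}. Quasi-invariant measures are known on diffeomorphisms of finite smoothness \cite{Sha,BLW}, that is, on completions of the orbits. For the second, exhaustivity has been studied for a variant of the group without superrotations \cite{Melas}. The work closest to ours concerns the third. Campoleoni, Gonzalez, Oblak and Riegler \cite{CGOR} showed that the highest-weight conditions contract to the conditions defining a particle at rest, so that Verma modules contract to induced modules of the Lie algebra. Such modules have been developed further in \cite{RW,Hao,Mao}. They are built on a supermomentum eigenstate, and their scalar product is introduced separately, through plane waves. To our knowledge, convergence to continuous unitary representations has not been proved, and the set of possible limits has not been determined. For finite-dimensional groups, convergence results of this kind go back to \cite{MN,DR}.

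The purpose of this paper is to determine that set. We fix central charges $c_1\in\RR$ and $c_2>0$, and highest weights with limiting mass $M\geq0$ and spin $s$. Theorem \ref{main} states that three properties of a continuous unitary representation of $\BMS$ are equivalent:
\begin{enumerate}
\item it satisfies $P_0\geq M$ and $e^{2\pi iJ_0}=e^{2\pi is}$;
\item it is a limit of the induced representation of mass $M$ and spin $s$;
\item it is a flat limit of the given highest-weight representations.
\end{enumerate}
Limits refer to uniform convergence of matrix elements on compact sets. The representation is not assumed to be induced, irreducible, or attached to an orbit. This answers the third question of \cite{BO} at the level of the group, for $c_2>0$. It also gives an approximate positive answer to the second one for representations of positive energy. The first question is bypassed by using half-densities.

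The proof has two parts. We first show that superrotations act amenably on supermomenta of positive energy. For locally compact groups, amenability \cite{Zimmer} is the known route to approximation by induced representations \cite{GR}. Here there is no Haar measure, and we construct the required random diffeomorphisms directly. We use Shavgulidze's observation that left composition changes $\log\gamma'$ by a smoother term \cite{Sha}, and his device of independent random maps on many short intervals \cite{Sha09}. No result of \cite{Sha09} is used. Supermomenta with the monodromy of the vacuum need a further argument, modelled on Connes' quantized calculus \cite{Connes}.

In the second part we quantize half-densities. Coherent states are a standard tool for contractions (see e.g.\ \cite{Cahen}), but here we have no resolution of the identity. We take square roots of mixtures of coherent states instead, and control them by Lieb's concavity theorem \cite{Lieb}.

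\subsubsection*{Plan of the paper}

Section \ref{s:groups} fixes conventions and states the results. Section \ref{s:energy} describes the supermomenta that occur when the energy is bounded from below. Amenability is proved in section \ref{s:amen} and is used in section \ref{s:induced} to approximate a given representation by induced ones. Section \ref{s:flat} constructs the flat limit and completes the proofs. Open questions are listed in section \ref{s:open}.

\section{Virasoro and BMS groups}\label{s:groups}

In this section we define the representations to be compared. The central charges $c_1\in\RR$ and $c_2>0$ are fixed throughout.

\subsection{Superrotations and supermomenta}

The group $G$ of superrotations consists of the smooth maps $f:\RR\to\RR$ with $f'>0$ and $f(\phi+2\pi)=f(\phi)+2\pi$. It is a Polish group in the $C^\infty$ topology. The rotations $R_\theta(\phi)=\phi+\theta$ form a subgroup $\Rot$, those with $\theta\in2\pi\ZZ$ form the centre $Z$, and $\bar G:=G/Z=\mathrm{Diff}^+(S^1)$.

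A supertranslation $\alpha\in\Vect$ is a smooth real periodic function. Put $f^*\alpha:=(\alpha\circ f)/f'$ and
\[
\bar S[f]:=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2+\frac{f'^2-1}{2},\qquad
\sigma(f,\alpha):=\frac1{24\pi}\int_0^{2\pi}\bar S[f]\,f^*\alpha\,d\phi .
\]
A supermomentum is a real distribution $p$ on the circle. Superrotations act on it by
\begin{equation}\label{coad}
\langle f\cdot p,\alpha\rangle=\langle p,f^*\alpha\rangle+c_2\,\sigma(f,\alpha),
\end{equation}
or equivalently $f^{-1}\cdot p=f'^2\,p\circ f-\frac{c_2}{24\pi}\bar S[f]$. This is the coadjoint action of \cite{BO}, with $p$ shifted by $c_2/48\pi$ so that the vacuum is $p=0$. The energy of $p$ is $\langle p,1\rangle$.

For $M\geq0$ let $p_M$ be the constant $M/2\pi$. Its little group $G_M$ is $\Rot$ if $M>0$, and the universal cover of $\mathrm{PSL}(2,\RR)$ if $M=0$. We use the following result of \cite{BFP}, reviewed in \cite[section 6.3]{BO}.
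\begin{quote}
(E) The minimum of the energy on $G\cdot p_M$ is $M$. Apart from these orbits, only one orbit of smooth supermomenta has energy bounded from below, and the infimum on that orbit is $0$.
\end{quote}

\subsection{Highest-weight representations}

For $c\geq1$ and $h\geq0$, the irreducible highest-weight Virasoro module is unitary. It integrates to a strongly continuous family of unitary operators $U(f)$ on its completion \cite{GW,FH}, with $U(R_\theta)=e^{i\theta L_0}$ and
\begin{equation}\label{vir}
U(f)U(g)=e^{icb(f,g)}U(fg),\qquad U(f)^*T(\alpha)U(f)=T(f^*\alpha)+c\,\sigma(f,\alpha).
\end{equation}
Here $T(\alpha)=\sum_m\alpha_mL_m$ for $\alpha=\sum_m\alpha_me^{im\phi}$, and $b$ is the Bott cocycle in the normalization of \cite{FH}. We only need to know that $b$ is a continuous real cocycle that vanishes when either argument is a rotation.

If $v$ is the normalized highest-weight vector, it follows from \eqref{vir} that the mean and variance of $T(\alpha)$ in the state $U(\gamma)v$ are
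\begin{equation}\label{var}
h\,(\gamma^*\alpha)_0+c\,\sigma(\gamma,\alpha),\qquad
\sum_{m>0}|(\gamma^*\alpha)_m|^2\Big(2mh+\frac{c}{12}(m^3-m)\Big).
\end{equation}

Fix $M\geq0$ and $s\in\RR$. For large $\ell$, let $U_\pm$ be highest-weight representations on spaces $\cH_\pm$, with
\begin{equation}\label{scaling}
c_\pm=\frac{\ell c_2\pm c_1}{2},\qquad h_\pm\geq0,\qquad h_+-h_-=s,\qquad \frac{h_++h_-}{\ell}\to M .
\end{equation}
We realize the tensor product of the two chiral halves as the space $\cH_\ell$ of Hilbert--Schmidt operators $\Psi:\cH_-\to\cH_+$, and set
\begin{equation}\label{ads}
V_\ell(f)\Psi:=U_+(f)\Psi U_-(f)^*,\qquad
W_\ell(\alpha)\Psi:=e^{iT_+(\alpha)/\ell}\,\Psi\,e^{iT_-(\alpha)/\ell}.
\end{equation}
The generators are the usual combinations $J_m=L_m-\bar L_{-m}$ and $P_m=(L_m+\bar L_{-m})/\ell$.

\subsection{Representations of BMS$_3$}

A unitary representation $\pi$ of the extended $\BMS$ group with central charges $c_1,c_2$ is a pair $(V,W)$ of unitary-valued maps satisfying
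\begin{equation}\label{bms}
\begin{gathered}
V(f)V(g)=e^{ic_1b(f,g)}V(fg),\qquad W(\alpha)W(\beta)=W(\alpha+\beta),\\
V(f)^*W(\alpha)V(f)=e^{ic_2\sigma(f,\alpha)}W(f^*\alpha).
\end{gathered}
\end{equation}
It is \emph{continuous} if $V$ and $W$ are strongly continuous. We write $V(R_\theta)=e^{i\theta J_0}$, and $W(t)=e^{itP_0}$ for constant $t$.

\subsubsection*{Induced representations}

A half-density on a standard Borel space is an expression $\varphi\sqrt\nu$, where $\nu$ is a finite measure and $\varphi\in L^2(\nu)$, subject to the rule $\varphi\sqrt{a\nu}=(\sqrt a\,\varphi)\sqrt\nu$. The function $\varphi$ may take values in a separable Hilbert space. Half-densities form a Hilbert space on which all Borel bijections act unitarily. With $\|\mu-\nu\|$ the total variation norm,
\begin{equation}\label{hell}
\|\sqrt\mu-\sqrt\nu\|^2\leq\|\mu-\nu\|.
\end{equation}

Let $Y:=G/\Rot$. The induced representation $\cT_{M,s}$ acts on half-densities $\varphi\sqrt\nu$, where $\nu$ is a measure on $Y$ and $\varphi$ is a Borel function on $G$ with $\varphi(\gamma R_\theta)=e^{-is\theta}\varphi(\gamma)$. The operator $W^\ind(\alpha)$ multiplies $\varphi(\gamma)$ by $e^{i\langle\gamma\cdot p_M,\alpha\rangle}$, and
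\begin{equation}\label{ind}
V^\ind(f)\big(\varphi\sqrt\nu\big):=\varphi^f\sqrt{f_*\nu},\qquad \varphi^f(f\gamma):=e^{ic_1b(f,\gamma)}\varphi(\gamma).
\end{equation}
The relations \eqref{bms} follow from \eqref{coad} and the cocycle identity. For $M>0$, $Y$ is the orbit of $p_M$, and this is the construction of \cite{BO} with all measures allowed at once. For $M=0$, $Y$ fibres over the vacuum orbit. Point masses give the one-particle states of definite supermomentum. They show that $\cT_{M,s}$ is not continuous.

\subsection{Statement of the results}

Let $\pi$ act on $\cH$. A \emph{test} consists of a finite-dimensional subspace $\cE\subset\cH$, compact sets $K\subset G$ and $A\subset\Vect$, and a number $\eps>0$. A pair $(V',W')$ acting on $\cH'$ \emph{passes} the test if there is a linear isometry $I:\cE\to\cH'$ such that
\[
\big|\langle I\psi',W'(\alpha)V'(f)I\psi\rangle-\langle\psi',W(\alpha)V(f)\psi\rangle\big|\leq\eps
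\]
for all $f\in K$, $\alpha\in A$ and unit vectors $\psi,\psi'\in\cE$.

We call $\pi$ a \emph{limit of $\cT_{M,s}$} if $\cT_{M,s}$ passes every test. We call it a \emph{flat limit} of the family \eqref{ads} if each test is passed by $(V_\ell,W_\ell)$ for all large $\ell$. This is convergence in the sense of Fell, in the strong form that allows no direct sums of the approximating representations.

\begin{theorem}\label{main}
Let $M\geq0$ and $s\in\RR$, and choose any weights satisfying \eqref{scaling}. For a continuous unitary representation $\pi$ with central charges $c_1\in\RR$ and $c_2>0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $P_0\geq M$ and $e^{2\pi iJ_0}=e^{2\pi is}$;
\item[(b)] $\pi$ is a limit of $\cT_{M,s}$;
\item[(c)] $\pi$ is a flat limit of the family \eqref{ads}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
An irreducible continuous unitary representation with $c_2>0$ is a flat limit of some family of unitary highest-weight representations if and only if $P_0$ is bounded from below. If in addition $J_0$ has integer spectrum, it is a flat limit of the vacuum representations $h_+=h_-=0$.
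\end{corollary}

The next statement is the Hilbert space counterpart of the contraction of modules in \cite{CGOR}.

\begin{theorem}\label{contr}
For $M>0$, the representation $\cT_{M,s}$ is itself a flat limit of the family \eqref{ads}, provided the sets $K$ in the tests are finite.
\end{theorem}

Examples for Theorem \ref{main} are obtained by applying \eqref{ind} to the $L^2$ space of a quasi-invariant measure on $C^k$ diffeomorphisms with $k\geq3$ \cite{Sha,Oblak}. The proof does not use such measures.

\section{Supermomenta of positive energy}\label{s:energy}

From now on $\pi$ is continuous. We may assume that $\cH$ is separable, since a test only involves the subrepresentation generated by $\cE$.

\subsection{Spectral measure and energy bounds}

The space $\Vect$ is nuclear. By the Bochner--Minlos theorem \cite{GV}, there is a projection-valued measure $\sE$ on supermomenta such that
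\[
W(\alpha)=\int e^{i\langle p,\alpha\rangle}d\sE(p),\qquad V(f)\sE(B)V(f)^*=\sE(f\cdot B).
\]
The measures $\mu_\psi(B):=\|\sE(B)\psi\|^2$ thus satisfy $f_*\mu_\psi=\mu_{V(f)\psi}$. For real $M$, define
\[
\Omega_M:=\{p:\ \langle f\cdot p,1\rangle\geq M\ \text{for all}\ f\in G\}.
\]
This set is weakly closed, convex and $G$-invariant. We write $H^k$ for the Sobolev spaces of the circle, on which the action \eqref{coad} is continuous.

\begin{lemma}\label{omega}
\begin{enumerate}
\item[(i)] If $P_0\geq M$, then $\sE$ is carried by $\Omega_M$.
\item[(ii)] $\Omega_M=\Omega_0$ for $M<0$, and $\Omega_0\subset H^{-1}$.
\item[(iii)] For $M\geq0$, the orbit $G\cdot p_M$ is dense in $\Omega_M$ for the $H^{-2}$ norm.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By covariance, $\{p:\langle f\cdot p,1\rangle<M\}$ is $\sE$-null for each $f$. It suffices to let $f$ run over a countable dense set.

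(ii) A mollification of $p\in\Omega_M$ is an average of rotated copies of $p$, so it lies in $\Omega_M$. By (E) it lies in $\Omega_0$, and hence so does $p$. Now put
\[
q_p:=\frac{12\pi}{c_2}\,p-\frac14,\qquad Q_p(u):=\int_0^{2\pi}u'^2\,d\phi+\langle q_p,u^2\rangle .
\]
For $u=f'^{-1/2}$ we have $\bar S[f]=-2u''/u+(u^{-4}-1)/2$, and therefore $\langle f\cdot p,1\rangle=\frac{c_2}{12\pi}Q_p(u)+\frac{c_2}{24}$. Every smooth positive periodic $u$ with $\int u^{-2}=2\pi$ arises in this way. By homogeneity, $p\in\Omega_0$ implies
\begin{equation}\label{yam}
Q_p(u)\int_0^{2\pi}u^{-2}\,d\phi\geq-\pi^2
\end{equation}
for all smooth positive periodic $u$. Taking $u=\sqrt{1\pm w}$ bounds $|\langle q_p,w\rangle|$ for smooth $w$ in a small ball of $H^1$. So $p\in H^{-1}$, and \eqref{yam} extends to positive $u\in H^1$.

(iii) Mollify $p\in\Omega_M$ and add a small constant $\delta>0$. Since $\int d\phi/f'\geq2\pi$ for all $f$, the result lies in $\Omega_{M+2\pi\delta}$. By (E) it equals $g\cdot p_m$ for some $g\in G$ and $m>M$. It remains to approximate $p_m$. For $f_n(\phi)=\phi+an^{-2}\cos n\phi$, the identity
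\[
\bar S[f]=(f''/f')'-\tfrac12(f''/f')^2+\tfrac12(f'^2-1)
\]
gives $\bar S[f_n]\to-a^2/4$ in $H^{-2}$. Thus $f_n^{-1}\cdot p_M\to p_M+c_2a^2/96\pi$, which is $p_m$ for a suitable $a$.
\end{proof}

\subsection{Hill's equation}\label{s:hill}

For $p\in H^{-1}$, write $q_p=r'+\lambda$ with $r\in L^2$ of mean zero and $\lambda$ constant. As in \cite{SS}, Hill's equation $u''=q_pu$ on $\RR$ means the system
\[
u'=ru+\tilde u,\qquad \tilde u'=(\lambda-r^2)u-r\tilde u ,
\]
whose coefficients are locally integrable. The solutions lie in $H^1_{\rm loc}$, form a two-dimensional space, and depend continuously on $p$ and on the initial data. The Wronskian $u_1\tilde u_2-u_2\tilde u_1$ is constant. A non-zero solution has isolated zeros, because $\tilde u\neq0$ at a zero and $(ue^{-\int r})'=\tilde ue^{-\int r}$. The map $u\mapsto(u\circ f)/\sqrt{f'}$ takes solutions for $f\cdot p$ to solutions for $p$ and preserves Wronskians. This is classical for smooth $p$ and extends by continuity.

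For a basis $u_1,u_2$ with Wronskian one, put
\[
X_p(\phi):=u_1(\phi)u_2(\phi+2\pi)-u_2(\phi)u_1(\phi+2\pi).
\]
This is a continuous vector field on the circle, independent of the basis and equivariant in $p$. It vanishes at $\phi$ exactly when $(u_1(\phi),u_2(\phi))$ is an eigenvector of the monodromy matrix. So it has finitely many zeros unless the monodromy is $\pm1$. In that case we call $p$ \emph{exceptional}.

If $p\in\Omega_0$ is exceptional, write $u_1+iu_2=ue^{ig/2}$ with $u>0$. Then $u$ is periodic, $g'=2u^{-2}$, and $\int_0^{2\pi}u^{-2}=\pi n$ for an integer $n\geq1$. Multiplying Hill's equation for $u_1+iu_2$ by the complex conjugate and integrating gives $Q_p(u)=-\pi n$. By \eqref{yam}, $n=1$. Hence $g$ is the lift of a $C^1$ diffeomorphism of the circle, with $\log g'\in H^1$.

\section{Amenability of superrotations}\label{s:amen}

In this section we attach to each supermomentum of positive energy a random smooth diffeomorphism whose law is almost equivariant.

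\subsection{Kernels}

Fix a compact set $K\subset G$. A kernel $\kappa$ between two standard Borel $G$-spaces is a Borel map from the first to the probability measures on the second. Its \emph{defect} with respect to a probability measure $\mu$ is
\[
\sup_{f\in K}\int\|f_*\kappa(x)-\kappa(f\cdot x)\|\,d\mu(x).
\]
By the triangle inequality, the defect of a composition of two kernels is at most the sum of their defects, the second being taken with respect to $\int\kappa(x)\,d\mu(x)$.

\begin{proposition}\label{amen}
Let $\mu$ be a probability measure on $\Omega_0$ such that $\|f_*\mu-\mu\|\to0$ as $f\to\mathrm{id}$. There are kernels $\kappa$ from $\Omega_0$ to $\bar G$ with arbitrarily small defect. For each of them there is a probability measure $\nu$ on $\bar G$ with $\kappa(p)\ll\nu$ for all $p$.
\end{proposition}

Let $\cM$ be the $G$-space of probability measures $\rho\,d\phi$ on the circle with $\rho$ and $1/\rho$ essentially bounded. We call its elements metrics. The proof consists in constructing successively three kernels of arbitrarily small defect,
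\[
\Omega_0\longrightarrow\Omega_0\times S^1\longrightarrow\cM\longrightarrow\bar G .
\]

\subsection{Choice of a point}

The first kernel keeps $p$ and adds a point with law $m_p$. If $X_p$ has no zero, $m_p$ is the normalized measure $d\phi/|X_p|$. If it has finitely many zeros, $m_p$ is uniform on them. Both choices are exactly equivariant. For exceptional $p$ we have to use the continuity of $\mu$.

\subsubsection*{Hilbert transforms}

Let $G$ act unitarily on antiperiodic square-integrable functions by $O_f^{-1}w=\sqrt{f'}\,w\circ f$, and let $\sH:=\mathrm{sign}(-i\partial_\phi)$. For exceptional $p\in\Omega_0$, with $g$ as in section \ref{s:hill}, put $\sH_p:=O_g^{-1}\sH O_g$. Its principal value kernel is
\[
\frac{i}{2\pi}\,\frac{\sqrt{g'(x)g'(y)}}{\sin\frac12(g(x)-g(y))}
=\frac{i}{\pi}\,\frac{1}{u_2(x)u_1(y)-u_1(x)u_2(y)} .
\]
So $\sH_p$ does not depend on the basis, and $\sH_{f\cdot p}=O_f\sH_pO_f^{-1}$. For $0<y-x\leq\pi$, the kernel of $D_p:=\sH_p-\sH$ is bounded by a constant times $1+(y-x)^{-1}\int_x^y|(\log g')'|$. By Jensen's inequality this bound is square-integrable, so $D_p$ is a self-adjoint Hilbert--Schmidt operator. It transforms as
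\begin{equation}\label{Dlaw}
D_{f\cdot p}=O_fD_pO_f^{-1}+S_f,\qquad S_f:=O_f\sH O_f^{-1}-\sH .
\end{equation}
The kernel of $S_f$ is smooth, uniformly for $f\in K$. Its singular values $x_j$ therefore decay faster than any power of $j$.

For $\eta>0$, define
\[
F_\eta(x):=\frac{x^2}{\eta^2+x^2}=1-\mathrm{Re}\,\frac{1}{1+ix/\eta},\qquad
m_p(B):=\frac{\Tr\big(1_BF_\eta(D_p)\big)}{\Tr F_\eta(D_p)},
\]
with $m_p$ uniform if $D_p=0$. Split $S_f$ into the part with singular values above $\eta$ and the rest. A perturbation of rank $k$ changes $F_\eta$ by at most $2k$ in trace norm. By the resolvent identity, a perturbation $S$ changes it by at most $\|S\|_1/\eta$. Hence, for every $a>0$ and uniformly for $f\in K$,
\begin{equation}\label{pert}
\big\|F_\eta(D_{f\cdot p})-O_fF_\eta(D_p)O_f^{-1}\big\|_1\leq2\sum_j\min(1,x_j/\eta)=O(\eta^{-a/2}).
\end{equation}
Let $B_{a,\eta}$ be the set of exceptional $p\in\Omega_0$ with $\Tr F_\eta(D_p)\leq\eta^{-a}$. Outside this set, \eqref{pert} gives $\|f_*m_p-m_{f\cdot p}\|=O(\eta^{a/2})$. The first kernel is thus provided by the following lemma.

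\begin{lemma}
For every $\eps>0$ there is an $a>0$ such that $\mu(B_{a,\eta})\leq2\eps$ for arbitrarily small values of $\eta$.
\end{lemma}

\begin{proof}
Let $f_t$ be the flow of $\cos(n\phi)\,\partial_\phi$. Then $O_{f_t}=e^{-t\mathcal L}$, where $\mathcal L$ acts on the modes $e_\omega=e^{i\omega\phi}$, $\omega\in\ZZ+\frac12$, by
\[
\mathcal Le_\omega=\tfrac i2\big[(\omega+\tfrac n2)e_{\omega+n}+(\omega-\tfrac n2)e_{\omega-n}\big].
\]
The commutator $[\mathcal L,\sH]$ involves only the modes $|\omega|<n$, and its singular values there are $\big||\omega|-n/2\big|$. For $n\geq4$, at least $n$ of them are $\geq1$. On these modes $\|O_{f_t}-1\|=O(tn)$, so in operator norm
\[
S_{f_t}=-\int_0^tO_{f_{t'}}[\mathcal L,\sH]O_{f_{t'}}^{-1}\,dt'=-t[\mathcal L,\sH]+O(t^2n^2).
\]

Fix an integer $N\geq1/\eps$ and a neighbourhood of the identity on which $\|f_*\mu-\mu\|\leq\eps$. The neighbourhood constrains only finitely many derivatives. So there is a $k\geq3$ such that, for large $n$, it contains $f_t$ whenever $0\leq t\leq4Nn^{-k}$. Put $\eta=n^{-k}$ and $a=1/2k$. For large $n$ and $4\eta\leq t\leq4N\eta$, the operator $S_{f_t}$ has at least $n$ singular values $\geq2\eta$.

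On the other hand, if $p\in B_{a,\eta}$, then $D_p$ has at most $2\eta^{-a}=2\sqrt n$ singular values $\geq\eta$. If both $p$ and $f_t\cdot p$ were in $B_{a,\eta}$, then by \eqref{Dlaw} $S_{f_t}$ would have at most $4\sqrt n$ singular values $\geq2\eta$. This is impossible for large $n$. The sets $f_{4j\eta}\cdot B_{a,\eta}$, $1\leq j\leq N$, are therefore disjoint, and $N(\mu(B_{a,\eta})-\eps)\leq1$.
\end{proof}

\subsection{Choice of a metric}

Given $(p,y)$, lift $y$ to $\RR$. A \emph{frame} is a basis of solutions of Hill's equation with Wronskian one, $u_1(y)=0$ and $u_2(y)>0$. It determines a metric, namely the normalization of $d\phi/(u_1^2+u_2^2)$ on $[y,y+2\pi)$. This assignment is equivariant.

The solvable group $\mathcal B$ of transformations $(u_1,u_2)\mapsto(au_1,a^{-1}u_2+a'u_1)$, $a>0$, acts simply transitively on frames and commutes with $G$. Let $\mathsf u(p,y)$ be the frame with $\tilde u_1(y)=-1$, $u_2(y)=1$ and $\tilde u_2(y)=0$. Then
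\[
f\cdot\mathsf u(p,y)=\mathsf u(f\cdot p,f(y))\,\beta(f,p,y),
\]
where $\beta\in\mathcal B$ is continuous on $G\times H^{-1}\times S^1$.

Any probability measure on $H^{-1}\times S^1$ is carried by a compact set up to a small error. On that set, and for $f\in K$, $\beta$ stays in a compact subset of $\mathcal B$. Since $\mathcal B$ is amenable, Reiter's property provides a probability measure $\varpi$ on $\mathcal B$ with $\|\beta\varpi-\varpi\|$ uniformly small on this subset. The second kernel is the law of the metric of $\mathsf u(p,y)\beta'$, with $\beta'$ distributed according to $\varpi$.

\subsection{Choice of a diffeomorphism}

\subsubsection*{A random chart}

\begin{lemma}\label{chart}
Let $N_1,N_2,\dots$ be positive numbers. There are a constant $C$ and a random smooth map $\chi=e^\zeta\chi_0:(-\infty,1]\to(0,\infty)$ with $\chi'>0$, where $\zeta$ is a standard Gaussian independent of $\chi_0$, with the following property. Let $0<\eps\leq1$, and let $F$ be a smooth increasing function on $\RR$ with
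\[
F(0)=0,\qquad F'(0)=1,\qquad|(\log F')^{(j)}|\leq\eps N_j\quad(j\geq1).
\]
Then the relative entropy of the law of $F\circ\chi$ with respect to that of $\chi$ is at most $C\eps^2$.
\end{lemma}

\begin{proof}
Let $\lambda_1=1$ and $\lambda_{m+1}\geq2\lambda_m$ be numbers to be chosen. Let $k$ be the convolution of all the probability densities $\lambda_me^{-\lambda_mt}1_{t>0}$. With $B$ a two-sided Brownian motion,
\[
\xi(t):=\int_{-\infty}^tk(t-t')\,dB(t')
\]
is a smooth stationary Gaussian process. The Fourier transform of $k$ is $\prod_m(1+i\omega/\lambda_m)^{-1}$, so
\begin{equation}\label{varxi}
\mathrm{Var}\,\xi^{(m)}\leq(\lambda_1\cdots\lambda_m)^2\lambda_{m+1}\qquad(m\geq0).
\end{equation}
Put $\chi(t):=\int_{-\infty}^te^{t'+\zeta+\xi(t')}dt'$. Then $F\circ\chi$ is given by the same formula with $\xi$ replaced by $\xi+w$, where $w:=\log F'(\chi)$.

We have $|w|\leq\eps N_1\chi$. For $m\geq1$, the chain rule bounds $|w^{(m)}|$ by $\eps$ times a polynomial in $|\chi'|,\dots,|\chi^{(m)}|$ without constant term, of degree one in $|\chi^{(m)}|$. In turn, $\chi^{(j)}$ is $e^{t+\zeta+\xi}$ times a polynomial in $\xi',\dots,\xi^{(j-1)}$, of degree one in the last of these. H\"older's inequality and \eqref{varxi} give
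\[
\big(\mathbb E\,|w^{(m)}(t)|^2\big)^{1/2}\leq\eps\,e^tA_m\qquad(t\leq1).
\]
Here $A_0$ and $A_1$ depend only on $N_1$. For $m\geq2$ we have $A_m=C_m\sqrt{\lambda_m}$, where $C_m$ depends only on $N_1,\dots,N_m$ and $\lambda_1,\dots,\lambda_{m-1}$. We may therefore choose $\lambda_m$ inductively so that $C_m\leq4^{-m}\sqrt{\lambda_m}$.

The $m$-th elementary symmetric function $E_m$ of the numbers $1/\lambda_j$ is at most $2^m/\lambda_m$ for $m\geq1$. Hence $\sum_mE_mA_m<\infty$, and
\[
z:=\prod_j\big(1+\lambda_j^{-1}\partial_t\big)w=\sum_{m\geq0}E_mw^{(m)}
\]
converges in $L^2$ and satisfies $\mathbb E\int_{-\infty}^1z^2\,dt=O(\eps^2)$. Convolution with $\lambda_je^{-\lambda_jt}1_{t>0}$ inverts the $j$-th factor. Passing to the limit in finite products gives $w=k*z$. Thus $F\circ\chi$ is obtained from $\chi$ by replacing $dB$ with $dB+z\,dt$.

The process $z$ is adapted to $\zeta$ and the past increments of $B$. For an adapted drift, the law of the shifted Brownian motion has relative entropy at most $\frac12\mathbb E\int z^2\,dt$ with respect to Wiener measure \cite{Lehec}. We apply this conditionally on $\zeta$, after mapping the half-line to an interval by the time change $t\mapsto e^t$. Relative entropy does not increase under measurable maps, and the claim follows.
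\end{proof}

\subsubsection*{Gluing}

Apply the lemma with $N_j:=1+\sup_{f\in K}\|(\log f')^{(j)}\|_\infty$. Fix $\delta>0$ and put $n:=\lceil\delta^{-3/2}\rceil$. Given $\rho\in\cM$, take independent points $y_1,\dots,y_n$ with law $\rho\,d\phi$ and independent copies $\chi_i$ of $\chi$. Define
\[
x_i(t):=y_i+\frac{\delta}{\rho(y_i)}\,\chi_i(t)\pmod{2\pi},\qquad0\leq t\leq1 .
\]
Let $\vartheta$ be a fixed smooth non-negative function on $\RR$, positive exactly on $(0,1)$. The measure $\sum_i(x_i)_*(\vartheta\,dt)$ on the circle has a smooth density. This density is positive if the arcs $x_i((0,1))$ cover the circle. In that case let $\gamma\in\bar G$ be the diffeomorphism that sends $0$ to $y_1$ and the uniform measure to the normalization of this measure. Otherwise let $\gamma=\mathrm{id}$. On the covering event, $\gamma$ is an exactly equivariant function of the pairs $(y_i,x_i)$.

The third kernel is the law $\kappa_\delta(\rho)$ of $\gamma$. We estimate its defect for $1/L\leq\rho\leq L$ and $\delta L\leq1$.

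\emph{Covering.} Choose $0<a<a'$ such that $\chi(0)<a$ and $\chi(1)>a'$ hold together with positive probability. Because of the factor $e^\zeta$, the same event for $t\chi$ has probability bounded below for $1/L\leq t\leq L$. So a given closed arc of length $\delta(a'-a)/2$ is covered by the $i$-th chart with probability at least $\delta/C_L$, for some constant $C_L$. The circle is a union of $O(1/\delta)$ such arcs. Covering therefore fails with probability $O(\delta^{-1}e^{-n\delta/C_L})$, which tends to zero with $\delta$.

\emph{Equivariance.} For $f\in K$, the point $f(y_i)$ has law $f_*\rho$, and
\[
f\circ x_i=f(y_i)+\frac{\delta}{(f_*\rho)(f(y_i))}\,F\circ\chi_i,\qquad
F(x):=\frac{f(y_i+\delta x/\rho(y_i))-f(y_i)}{\delta f'(y_i)/\rho(y_i)} .
\]
Lemma \ref{chart} applies to $F$ with $\eps=\delta L$. The law of the $n$ transformed pairs thus has relative entropy at most $Cn\delta^2L^2=O(\delta^{1/2})$ with respect to the law of the pairs built from $f_*\rho$. By Pinsker's inequality and the covering estimate,
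\[
\|f_*\kappa_\delta(\rho)-\kappa_\delta(f_*\rho)\|\to0\qquad(\delta\to0),
\]
uniformly for $f\in K$ and $1/L\leq\rho\leq L$. Every metric satisfies such a bound for some $L$, so the defect tends to zero for any probability measure on $\cM$.

\emph{Absolute continuity.} The law of $y_i$ is equivalent to Lebesgue measure, and the factor $1/\rho(y_i)$ only shifts $\zeta$. Hence $\kappa_\delta(\rho)\ll\nu$, where $\nu$ is $\kappa_\delta$ of the uniform metric. This property survives composition with the first two kernels. Proposition \ref{amen} is proved.

\section{Approximation by induced representations}\label{s:induced}

We now turn the kernel of Proposition \ref{amen} into an approximate intertwiner. The little group is disposed of first, by a genericity argument.

\subsection{Generic points of an orbit}

\begin{lemma}\label{baire}
Let $\Gamma\supset Z$ be a $\sigma$-compact subgroup of $G$, and let $\mathcal U_1,\mathcal U_2,\dots$ be non-empty open subsets of $G$. There are $r_j\in\mathcal U_j$ such that the map $(\gamma,j)\mapsto\gamma r_j\cdot p_M$ is injective on $(\Gamma/Z)\times\NN$.
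\end{lemma}

\begin{proof}
The set $G_M\setminus Z$ is a countable union of compact sets $D$, each having an arc $J$ with $d(J)\cap J=\emptyset$ for all $d\in D$. For such a $D$ and a compact $C\subset\Gamma$, the set
\[
\{r\in G:\ rdr^{-1}\in C\ \text{for some}\ d\in D\}
\]
is closed. Suppose it contains a neighbourhood of $r$. Then, for every $g$ supported in $J$ and close to the identity, some commutator $gdg^{-1}d^{-1}$ lies in the compact set $r^{-1}CrD^{-1}$. This commutator equals $g$ on $J$. All these $g$ would then be uniformly bounded in every $C^k$ norm, which is false.

It follows that $\Gamma\cap rG_Mr^{-1}=Z$ for all $r$ outside a meagre set. Compact subsets of $G$ are nowhere dense, so each double coset $\Gamma rG_M$ is meagre as well. By Baire's theorem we can choose $r_j\in\mathcal U_j$ inductively, outside the first meagre set and outside the earlier double cosets.
\end{proof}

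\subsection{The approximate intertwiner}

\begin{proposition}\label{embed}
Let $\pi$ satisfy (a), and let $(\cE,K,A,\eps)$ be a test. There is an isometry $I$ from $\cH$ into the space of $\cT_{M,s}$ such that
\[
\|V^\ind(f)I\psi-IV(f)\psi\|\leq\eps,\qquad\|W^\ind(\alpha)I\psi-IW(\alpha)\psi\|\leq\eps
\]
for all $f\in K$, $\alpha\in A$ and unit $\psi\in\cE$. Its range is carried by a Borel set $Y_0\subset Y$ on which $y\mapsto y\cdot p_M$ is injective.
\end{proposition}

\begin{proof}
Let $\mu$ be the average of the measures $\mu_\psi$ over an orthonormal basis of $\cE$. It is carried by $\Omega_M$, and $\mu_\psi\leq(\dim\cE)\mu$ for unit $\psi\in\cE$. Since $\pi$ is continuous, Proposition \ref{amen} applies to $\mu$. Take a kernel $\kappa$ of defect at most $\eps^2/\dim\cE$, and write $\kappa(p)=\kappa_\gamma(p)\,d\nu(\gamma)$ with a jointly Borel density.

\emph{Adding a diffeomorphism.} The formula
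\[
I_1\psi:=\Big(\int\sqrt{\kappa_\gamma(p)}\,d\sE(p)\,\psi\Big)\sqrt\nu
\]
defines an isometry from $\cH$ to $\cH$-valued half-densities on $\bar G$. It commutes with $W$. Covariance of $\sE$ and \eqref{hell} give
\[
\|(f_*\otimes V(f))I_1\psi-I_1V(f)\psi\|^2=\int\big\|\sqrt{f_*\kappa(p)}-\sqrt{\kappa(f\cdot p)}\big\|^2d\mu_\psi(p)\leq\eps^2 .
\]

\emph{Untwisting.} Replace an $\cH$-valued function $\Phi$ on $\bar G$ by the function $\varphi(\gamma):=V(\gamma)^*\Phi(\gamma Z)$ on $G$. By (a), $\varphi(\gamma R_{2\pi})=e^{-2\pi is}\varphi(\gamma)$. By \eqref{bms}, the operator $f_*\otimes V(f)$ now acts by formula \eqref{ind}, trivially on the factor $\cH$. The operator $W(\alpha)$ acts on $\varphi(\gamma)$ as $\int e^{i\langle\gamma\cdot p,\alpha\rangle}d\sE(p)$.

\emph{Discretizing the supermomentum.} The measure $\nu$ is carried by a $\sigma$-compact set. So there is a $\sigma$-compact subgroup $\Gamma\subset G$ containing $K$ and $Z$ such that $\Gamma/Z$ carries $\nu$.

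Partition $\Omega_M$ into countably many Borel cells of $H^{-2}$-diameter less than $\delta$. Choose an orthonormal basis $(e_j)$ of $\cH$ such that each $e_j$ lies in the range of the spectral projection of one cell. By Lemma \ref{omega}(iii), there is a non-empty open set $\mathcal U_j$ of elements $r$ for which $r\cdot p_M$ is within $2\delta$ of every point of the cell of $e_j$. Choose $r_j\in\mathcal U_j$ by Lemma \ref{baire}.

Let $W'(\alpha)$ multiply the component $\varphi_j(\gamma):=\langle e_j,\varphi(\gamma)\rangle$ by $e^{i\langle\gamma r_j\cdot p_M,\alpha\rangle}$. By \eqref{coad},
\[
\|(W(\alpha)-W'(\alpha))\varphi(\gamma)\|\leq\min\big(2,\,2\delta\|\gamma^*\alpha\|_{H^2}\big)\,\|\varphi(\gamma)\| .
\]
For each $\gamma$, the factor on the right tends to zero with $\delta$, uniformly for $\alpha\in A$. By dominated convergence we can choose $\delta$ so that $W'(\alpha)$ and $W(\alpha)$ differ by at most $\eps$ on the image of the unit sphere of $\cE$.

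\emph{Passing to the orbit.} The map $(\gamma,j)\mapsto\gamma r_j\Rot$ identifies $(\Gamma/Z)\times\NN$ with a $\sigma$-compact set $Y_0\subset Y$, on which $y\mapsto y\cdot p_M$ is injective. Transport the measures along this map, and combine the components $\varphi_j$ into one function,
\[
\tilde\varphi(\gamma r_jR_\theta):=e^{-is\theta}e^{ic_1b(\gamma,r_j)}\varphi_j(\gamma).
\]
This is well defined because $\varphi_j(\gamma R_{2\pi})=e^{-2\pi is}\varphi_j(\gamma)$. It gives an isometry into the space of $\cT_{M,s}$ that takes $W'$ to $W^\ind$. It intertwines the action of every $f\in\Gamma$, because $b(f,\gamma r_j)+b(\gamma,r_j)=b(f\gamma,r_j)+b(f,\gamma)$. Composing the three maps gives $I$.
\end{proof}

\section{The flat limit}\label{s:flat}

This section constructs states in $\cH_\ell$ that approximate given half-densities. The symbol $o(1)$ refers to $\ell\to\infty$.

\subsection{Coherent states}

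Put $c_0:=\min(c_+,c_-)-1$ and $h_0:=\min(h_+,h_-)$. Let $U_0$ be the corresponding representation, acting on $\cH_0$. The differences $c_\pm-c_0\geq1$ and $h_\pm-h_0\geq0$ do not depend on $\ell$, and define highest-weight representations on fixed spaces $\cK_\pm$. Write $v(\gamma)\in\cH_0$ and $e_\pm(\gamma)\in\cK_\pm$ for the images under $\gamma$ of the normalized highest-weight vectors.

The vectors $v(\gamma)\otimes e_\pm(\gamma)$ span a copy of $\cH_\pm$ inside $\cH_0\otimes\cK_\pm$. Let $\Pi_\pm$ be the projection onto it. The formulas \eqref{ads} make sense on all Hilbert--Schmidt operators from $\cH_0\otimes\cK_-$ to $\cH_0\otimes\cK_+$. The space $\cH_\ell$ is the range of the projection $\Psi\mapsto\Pi_+\Psi\Pi_-$, which commutes with $V_\ell$ and $W_\ell$.

Let $\cK$ be the space of Hilbert--Schmidt operators from $\cK_-$ to $\cK_+$. Let $\tau(f)$ act on it as $V_\ell(f)$ does in \eqref{ads}. The unit vectors $e(\gamma):=|e_+(\gamma)\rangle\langle e_-(\gamma)|$ satisfy
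\[
e(\gamma R_\theta)=e^{is\theta}e(\gamma),\qquad\tau(f)e(\gamma)=e^{ic_1b(f,\gamma)}e(f\gamma).
\]
So $\varphi\sqrt\nu\mapsto\varphi\,e\sqrt\nu$ embeds $\cT_{M,s}$ in the $\cK$-valued half-densities on $Y$. There $V^\ind(f)=f_*\otimes\tau(f)$, and $W^\ind(\alpha)$ multiplies by $e^{i\langle y\cdot p_M,\alpha\rangle}$. We use this description from now on, representing each $y\in Y$ by the element of $G$ that fixes $0$.

Since $2c_0/\ell\to c_2$ and $2h_0/\ell\to M$, formula \eqref{var} gives
\begin{equation}\label{conc}
\big\|\big(2T_0(\alpha)/\ell-\langle y\cdot p_M,\alpha\rangle\big)v(y)\big\|=o(1),
\end{equation}
uniformly for $y$ and $\alpha$ in compact sets. To a finite measure $\nu$ on $Y$ we associate the positive trace class operator
\[
\hat\nu:=\int_Y|v(y)\rangle\langle v(y)|\,d\nu(y).
\]
It satisfies $U_0(f)\hat\nu U_0(f)^*=\widehat{f_*\nu}$.

\begin{lemma}\label{lieb}
\begin{enumerate}
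\item[(i)] For all $\mu$, $\nu$ and $\ell$, we have $\Tr\hat\mu^{1/2}\hat\nu^{1/2}\geq\langle\sqrt\mu,\sqrt\nu\rangle$.
\item[(ii)] If $\mu$ and $\nu$ are carried by compact sets $C$ and $C'$ with $C\cdot p_M$ and $C'\cdot p_M$ disjoint, then $\|\hat\mu^{1/2}\hat\nu^{1/2}\|_1=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\Tr\varrho^{1/2}\varrho'^{1/2}$ of two positive trace class operators is jointly concave \cite{Lieb}. It is continuous because $\|\varrho^{1/2}-\varrho'^{1/2}\|_2^2\leq\|\varrho-\varrho'\|_1$ \cite{PS}. Write $\mu=a\lambda$ and $\nu=a'\lambda$ with $\lambda$ a probability measure. Jensen's inequality gives the lower bound $\int\sqrt{aa'}\,d\lambda$.

(ii) Suppose first that, for some $\alpha$ and $t$, we have $\langle y\cdot p_M,\alpha\rangle<t$ on $C$ and $\langle y\cdot p_M,\alpha\rangle>t$ on $C'$. Let $P$ be the spectral projection of $2T_0(\alpha)/\ell$ onto $(-\infty,t)$. By \eqref{conc} and Chebyshev's inequality,
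\[
\|\hat\mu^{1/2}\hat\nu^{1/2}\|_1\leq\|\hat\mu^{1/2}\|_2\|P\hat\nu^{1/2}\|_2+\|(1-P)\hat\mu^{1/2}\|_2\|\hat\nu^{1/2}\|_2=o(1).
\]
In general, compactness gives finite decompositions $\mu=\sum\mu_j$ and $\nu=\sum\nu_k$ in which each pair $\mu_j,\nu_k$ is separated in this way. The row operators $R=(\hat\mu_j^{1/2})_j$ and $R'=(\hat\nu_k^{1/2})_k$ satisfy $RR^*=\hat\mu$ and $R'R'^*=\hat\nu$. Hence
\[
\|\hat\mu^{1/2}\hat\nu^{1/2}\|_1=\|R^*R'\|_1\leq\sum_{j,k}\|\hat\mu_j^{1/2}\hat\nu_k^{1/2}\|_1=o(1).\qedhere
\]
\end{proof}

\subsection{Quantization of half-densities}

\begin{proposition}\label{quant}
Let $\mathcal F$ be a finite-dimensional subspace of the space of $\cT_{M,s}$, carried by a Borel set $Y_0$ on which $y\mapsto y\cdot p_M$ is injective. Let $A\subset\Vect$ be compact and $\eps>0$. For all large $\ell$ there is an isometry $I_\ell:\mathcal F\to\cH_\ell$ such that
\begin{align*}
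\|V_\ell(f)I_\ell\Phi-I_\ell\Phi'\|&\leq\sqrt2\,\|V^\ind(f)\Phi-\Phi'\|+\eps,\\
\|W_\ell(\alpha)I_\ell\Phi-I_\ell\Phi'\|&\leq\|W^\ind(\alpha)\Phi-\Phi'\|+\eps
\end{align*}
for all $f\in G$, all $\alpha\in A$ and all $\Phi,\Phi'$ in the unit ball of $\mathcal F$.
\end{proposition}

\begin{proof}
Write all elements of $\mathcal F$ as $\varphi(y)e(y)\sqrt\nu$ with a single measure $\nu$ on $Y_0$, and fix $\delta>0$. By approximation with simple functions and inner regularity, there are disjoint compact sets $C_1,\dots,C_N\subset Y_0$ of positive measure and points $y_j\in C_j$ with two properties:
\begin{itemize}
\item for each element of the unit ball of $\mathcal F$, the function $\varphi$ is within $\delta$ in $L^2(\nu)$ of its orthogonal projection $\sum_jz_j1_{C_j}$ onto the span of the $1_{C_j}$;
\item for $y\in C_j$ and $\alpha\in A$, we have $\|e_\pm(y)-e_\pm(y_j)\|\leq\delta$ and $|\langle y\cdot p_M-y_j\cdot p_M,\alpha\rangle|\leq\delta$.
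\end{itemize}
Let $\nu_j$ be the restriction of $\nu$ to $C_j$. Define linear maps on $\mathcal F$ by
\[
\Phi^\flat:=\sum_jz_j\sqrt{\nu_j}\otimes e(y_j),\qquad\Psi:=\sum_jz_j\,\hat\nu_j^{1/2}\otimes e(y_j),
\]
and use primes for the same objects built from $\Phi'$. Then $\|\Phi-\Phi^\flat\|\leq3\delta$ and $\|\Phi^\flat\|^2=\sum_j|z_j|^2\nu(C_j)\leq1$.

Let $X_j$ be operators on $\cH_0\otimes\cK_+$ of norm at most $2$, possibly depending on $\ell$. Then, uniformly in these operators,
\begin{equation}\label{orth}
\Big\|\sum_jz_jX_j\big(\hat\nu_j^{1/2}\otimes e(y_j)\big)\Big\|^2
=\sum_j|z_j|^2\int_{C_j}\|X_j\big(v(y)\otimes e_+(y_j)\big)\|^2d\nu(y)+o(1).
\end{equation}
Indeed, the diagonal terms are as displayed. The cross terms are bounded by $4|z_jz_k|\,\|\hat\nu_j^{1/2}\hat\nu_k^{1/2}\|_1$, to which Lemma \ref{lieb}(ii) applies. The analogous formula holds for multiplication on the right. Taking $X_j=1$ gives $\|\Psi\|^2=\|\Phi^\flat\|^2+o(1)$, for any bounded choice of the coefficients $z_j$.

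\emph{Superrotations.} Put
\[
a_{jk}:=\Tr\big(\widehat{f_*\nu_j}\big)^{1/2}\hat\nu_k^{1/2},\qquad
a^0_{jk}:=\langle\sqrt{f_*\nu_j},\sqrt{\nu_k}\rangle,\qquad
w_{jk}:=\bar z_jz'_k\langle\tau(f)e(y_j),e(y_k)\rangle .
\]
Then $|w_{jk}|\leq|z_jz_k'|$, and $a_{jk}\geq a^0_{jk}\geq0$ by Lemma \ref{lieb}(i). Therefore
\begin{align*}
\mathrm{Re}\langle V_\ell(f)\Psi,\Psi'\rangle=\sum a_{jk}\,\mathrm{Re}\,w_{jk}
&\geq\sum a^0_{jk}\,\mathrm{Re}\,w_{jk}-\sum(a_{jk}-a^0_{jk})|z_jz'_k|\\
&\geq2\,\mathrm{Re}\langle V^\ind(f)\Phi^\flat,\Phi'^\flat\rangle-\sum a_{jk}|z_jz'_k| .
\end{align*}
The last sum is the scalar product of $U_0(f)\big(\sum|z_j|\hat\nu_j^{1/2}\big)U_0(f)^*$ with $\sum|z'_k|\hat\nu_k^{1/2}$. By the Cauchy--Schwarz inequality and Lemma \ref{lieb}(ii), it is at most $\frac12(\|\Phi^\flat\|^2+\|\Phi'^\flat\|^2)+o(1)$, where the error does not depend on $f$. We obtain, uniformly for $f\in G$,
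\begin{equation}\label{Vest}
\|V_\ell(f)\Psi-\Psi'\|^2\leq2\|V^\ind(f)\Phi^\flat-\Phi'^\flat\|^2+o(1).
\end{equation}

\emph{Supertranslations.} Let $T$ be the stress tensor on $\cH_0\otimes\cK_+$, and take
\[
X_j=e^{iT(\alpha)/\ell}-e^{i\langle y_j\cdot p_M,\alpha\rangle/2}.
\]
By \eqref{var}, the factor $\cK_+$ contributes $O(1/\ell)$ to $T(\alpha)/\ell$ on the vectors in \eqref{orth}. Together with \eqref{conc}, this bounds the norm under the integral by $\delta/2+o(1)$, uniformly for $\alpha\in A$. The same holds for multiplication on the right. Thus $W_\ell(\alpha)\Psi$ is within $\delta+o(1)$ of the operator obtained from $\Psi$ by replacing $z_j$ with $e^{i\langle y_j\cdot p_M,\alpha\rangle}z_j$. Hence
\begin{equation}\label{West}
\|W_\ell(\alpha)\Psi-\Psi'\|\leq\|W^\ind(\alpha)\Phi^\flat-\Phi'^\flat\|+2\delta+o(1).
\end{equation}

\emph{Projection onto $\cH_\ell$.} The operator $X_j=1-\Pi_+$ annihilates $v(y)\otimes e_+(y)$. For this choice the norm under the integral in \eqref{orth} is at most $\delta$. Arguing likewise on the right gives $\|\Psi-\Pi_+\Psi\Pi_-\|\leq2\delta+o(1)$.

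The linear map $\Phi\mapsto\Pi_+\Psi\Pi_-$ thus preserves norms up to $O(\delta)+o(1)$, with an absolute implied constant. Let $I_\ell$ be the isometric factor of its polar decomposition. Then $\|I_\ell\Phi-\Psi\|=O(\delta)+o(1)$, and the claim follows from \eqref{Vest} and \eqref{West} for small $\delta$.
\end{proof}

\subsection{Proof of the results}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a), and let $(\cE,K,A,\eps)$ be a test with $\eps\leq1$. We may take $A=-A$. Let $I$ be given by Proposition \ref{embed}. Writing matrix elements as $\langle W(-\alpha)\psi',V(f)\psi\rangle$ shows that $\cT_{M,s}$ passes the test with error $2\eps$. This proves (b).

By continuity of $\pi$, the vectors $V(f)\psi$ and $W(\alpha)\psi$, with $f\in K$, $\alpha\in A$ and unit $\psi\in\cE$, form a compact set. Choose a finite-dimensional $\cE'\supset\cE$ such that this set lies within $\eps$ of $\cE'$, and let $P$ be the projection onto $\cE'$. Proposition \ref{quant}, applied to $\mathcal F=I\cE'$, gives for large $\ell$
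\begin{align*}
\|V_\ell(f)I_\ell I\psi-I_\ell IPV(f)\psi\|&\leq4\eps,\\
\|W_\ell(-\alpha)I_\ell I\psi'-I_\ell IPW(-\alpha)\psi'\|&\leq4\eps .
\end{align*}
Since $W_\ell(-\alpha)=W_\ell(\alpha)^*$, the isometry $I_\ell I$ reproduces the matrix elements of $\pi$ with error at most $10\eps$. This proves (c).

Conversely, assume (b) or (c). The operators $V^\ind(R_{2\pi})$ and $V_\ell(R_{2\pi})$ both equal $e^{2\pi is}$. Testing with $K=\{R_{2\pi}\}$ and $A=\{0\}$ gives the same for $V(R_{2\pi})$. The energy is at least $M$ in $\cT_{M,s}$ by (E), and at least $(h_++h_-)/\ell$ in $\cH_\ell$. For a unit vector $\psi$, test with $K=\{\mathrm{id}\}$, $A=[-n,n]$ and $\eps=1/n$. We obtain probability measures on $[M-1/n,\infty)$ whose characteristic functions converge to $\langle\psi,e^{itP_0}\psi\rangle$. By L\'evy's continuity theorem, the spectral measure of $P_0$ in $\psi$ is carried by $[M,\infty)$.
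\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The last argument shows that every flat limit of unitary highest-weight representations has $P_0\geq0$. If $P_0$ is bounded from below, then $P_0\geq0$ by Lemma \ref{omega}(i) and (ii). The operator $V(R_{2\pi})$ commutes with the representation, so it is a scalar $e^{2\pi is}$ by Schur's lemma. Theorem \ref{main} applies with $M=0$ and $h_\pm=\max(\pm s,0)$. If $J_0$ has integer spectrum, we can take $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contr}]
For $M>0$ we can take $Y_0=Y$ in Proposition \ref{quant}. The map $W^\ind$ is strongly continuous by dominated convergence. So, for finite $K$, a space $\cE'$ as in the proof of Theorem \ref{main} exists. The same argument applies with $I$ the identity.
\end{proof}

\subsection{Mass and spin in the limit}

For the Poincar\'e subalgebra, the Casimir operators of a contracting family converge to those of mass $M$ and spin $s$ \cite{CGOR}. For $\BMS$, Theorem \ref{main} shows that the limit retains less. The mass survives only as a lower bound on the energy. The reason appears in Lemma \ref{omega}(iii): rapidly oscillating superrotations store energy, and a fixed set of supertranslations cannot distinguish this energy from rest mass.

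The spin survives only modulo one. By Lemma \ref{baire}, a generic point of the orbit has a little group that meets the superrotations under consideration only in the centre. Consequently one family of highest-weight representations has all heavier continuous representations with the same fractional spin among its limits.

\section{Open questions}\label{s:open}

Several related problems are not settled here.

\begin{enumerate}
\item We have assumed $c_2>0$. Negative $c_2$ cannot arise from unitary highest-weight representations, but $c_2=0$ can. The description of supermomenta by Hill's equation is then unavailable.

\item Our convergence concerns the unitary operators. It implies convergence in distribution for each smeared generator, but we have not proved convergence of the expectation values of polynomials in $J_m$ and $P_m$.

\item Theorem \ref{main} is a statement about approximation, not about unitary equivalence. It would be interesting to know whether any two continuous representations with the same central charges, the same $e^{2\pi iJ_0}$ and the same infimum of the energy are limits of each other.

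\item Finally, we do not know whether representations whose energy is unbounded from below are also limits of induced representations.
\end{enumerate}

\end{document}
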